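\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\k}{\Bbbk}
\renewcommand{\P}{\mathcal P}
\newcommand{\Si}{\mathfrak S}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\repdim}{repdim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
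\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Global dimension of generalized Schur algebras]
{Global dimension of generalized Schur algebras\\ via derived Cauchy filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the global dimension of the generalized Schur algebra $S^A(n,d)$, for $n\geq d$ and in every characteristic, whenever the weak and Hochschild dimensions of $A$ agree. This covers all finite-dimensional algebras over a perfect field and all smooth commutative algebras, and extends Totaro's theorem for the classical Schur algebra. As an application, the Bergh--Turner bound on the representation dimension of a wreath product is shown to hold in the modular case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\k$ be a field of characteristic $p\geq 0$. Write $\alpha(d)$ for the sum of the base $p$ digits of $d$, with $\alpha(d)=d$ if $p=0$. The Schur algebra $S(n,d)$ has finite global dimension \cite{AB,Do1}, and Totaro \cite{To} proved that this dimension is $2d-2\alpha(d)$ when $n\geq d$. His formula was carried over to $q$-Schur algebras by Donkin \cite{Do3}, and to their blocks by Fang, Hu and Koenig \cite{FHK}. In another direction, Evseev and Kleshchev \cite{EK} attach to a $\k$-algebra $A$ the generalized Schur algebra
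\[ S^A(n,d)=\bigl(\Mat_n(A)^{\otimes d}\bigr)^{\Si_d}. \]
If $n\geq d$ and $d!$ is invertible, this algebra is Morita equivalent to $A\wr\Si_d$ and has the same global dimension as $A^{\otimes d}$. In the modular case its global dimension is known to be finite when $A$ is based quasi-hereditary and $n\geq d$, by Kleshchev and Muth \cite{KM}, and when $A=\k[x^{\pm1}]$, by Deng and Yang \cite{DY}. These results leave open whether finite global dimension passes from $A$ to $S^A(n,d)$ in general, and what its value is.

In this paper we answer both questions for $n\geq d$. Define
\begin{equation}\label{eq:h}
h_g(d)=\begin{cases}
2d-2\alpha(d) & \text{if } g=0,\\
2d-\alpha(d) & \text{if } g=1,\\
gd & \text{if } 2\leq g\leq\infty .
\end{cases}
\end{equation}
Our main result (Theorem \ref{thm:main}) holds for an arbitrary algebra $A$. It bounds the global dimension of $S^A(n,d)$ from below by $h_g(d)$ with $g$ the weak dimension of $A$, and from above by $h_g(d)$ with $g$ the Hochschild dimension of $A$. The bounds coincide for finite-dimensional algebras over a perfect field, smooth commutative algebras, path algebras and enveloping algebras, and then
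\[ \gldim S^A(n,d)=h_g(d),\qquad g=\gldim A. \]
Thus Totaro's formula is the first of three cases, and the characteristic plays no role once $g\geq2$. The same function computes the self-injective dimension. In particular, for finite-dimensional $A$, the algebra $S^A(n,d)$ is Gorenstein exactly when $A$ is (Corollary \ref{cor:gor}).

The proof applies the functor $\G^d$ to a simplicial bimodule resolution of $\Mat_n(A)$. We filter the result by the terms of the resolution, and refine this by the Cauchy filtration \cite{ABW,HK}. Axtell \cite{Ax} combined these two kinds of filtration for a cell chain, in order to prove that $S^A(n,d)$ is cellular when $A$ is. In our setting each layer has a left and a right Weyl factor, and a homological shift can be shared between the two. An unshifted factor contributes at most $d-\alpha(d)$ to the projective dimension, while a factor shifted $a\geq1$ times contributes at most $ad$. This accounts for the three cases in \eqref{eq:h}. The shifts are Dold--Puppe derived functors \cite{DP}, whose relation to Ringel duality for Schur algebras was established by Touz\'e \cite{Tz}.

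As an application, Theorem \ref{thm:repdim} shows that
\[ \repdim(R\wr\Si_d)\leq d\cdot\repdim R \]
for every non-semisimple finite-dimensional algebra $R$ over a perfect field. Bergh and Turner \cite{BT} proved this when $d!$ is invertible. We deduce that, for $m\geq p>0$, the stable module category of $\k\Si_m$ has dimension at most $2\lfloor m/p\rfloor-2$. For $m<p^2$ this follows from the work of Bergh and Erdmann \cite{BE}.

\section{Preliminaries}

Unadorned tensor products are over $\k$, and $X^*$ is the linear dual of $X$. Algebras are associative, unital and nonzero, and may have infinite dimension.

\subsection{Numerical functions}
Put $w_0(d)=d-\alpha(d)$, and $w_a(d)=ad$ for $a\geq1$. Then
\begin{equation}\label{eq:split}
h_g(d)=w_{\lceil g/2\rceil}(d)+w_{\lfloor g/2\rfloor}(d),
\qquad h_{g+1}(d)=d+w_g(d)\qquad(0\leq g<\infty).
\end{equation}
Since $\alpha(d+e)\leq\alpha(d)+\alpha(e)$, each $w_a$ and each $h_g$ is superadditive. Moreover $h_g(d)$ is nondecreasing in $g$. Hence
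\begin{equation}\label{eq:super}
\sum_j h_{i_j}(d_j)\leq h_g(d)\qquad\text{whenever } \sum_j d_j=d \text{ and all } i_j\leq g.
\end{equation}

\subsection{Homological dimensions}
We write $\pd$ and $\fd$ for projective and flat dimension. The {\em weak dimension} $\wdim A$ is the supremum of the flat dimensions of $A$-modules. The {\em Hochschild dimension} $\hdim A$ is the projective dimension of $A$ over $A\otimes A^\op$. For global dimension on either side,
\[ \wdim A\leq\gldim A\leq\hdim A. \]
The algebra $A$ is {\em homologically smooth} if it has a finite resolution by finitely generated projective bimodules.

Complexes are homologically graded and bounded below, and $C[1]_j=C_{j-1}$. The symbol $\simeq$ between complexes denotes isomorphism in the derived category. For a complex $C$, the inequality $\pd C\leq m$ means that $\Ext^j(C,N)=0$ for all $j>m$ and all objects $N$. Equivalently, $C$ is quasi-isomorphic to a bounded complex of projectives which vanishes above degree $m$. This condition passes to direct sums, retracts and extensions. If
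\[ 0\to C\to T^0\to\cdots\to T^s\to0 \]
is an exact sequence of complexes, then $\pd C\leq\max_j\pd T^j$.

\subsection{Strict polynomial functors}
We refer to \cite{FS,Kr} and \cite[Section 2]{Tz} for the following facts. Let $\G^dX=(X^{\otimes d})^{\Si_d}$ and $\Sym^dX=(X^{\otimes d})_{\Si_d}$. Consider the category whose objects are the finite-dimensional vector spaces, with morphism spaces $\G^d\Hom(X,Y)$. Its finite-dimensional linear representations form the category $\P_d$ of {\em strict polynomial functors} of degree $d$. For $n\geq d$, evaluation at $\k^n$ identifies $\P_d$ with the category of finite-dimensional $S(n,d)$-modules. There is a duality given by $F^\sharp(X)=F(X^*)^*$.

For $W$ of finite dimension, the functor $Q_W=\G^d(W\otimes-)$ is projective, and every object of $\P_d$ is a quotient of some $Q_W$. The Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\Hom(Q_W,Q_{W'})=\G^d\Hom(W,W'),\qquad \Hom(F,Q_W^\sharp)=F(W)^*.
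\end{equation}
The second identification is natural in $F$ and in $Q_W$.

For a composition $\mu$ we put $\La^\mu=\bigotimes_j\La^{\mu_j}$, and define $\G^\mu$ and $\Sym^\mu$ in the same way. The {\em exponential property} says that
\[ \G^d\Bigl(\bigoplus_jX_j\Bigr)=\bigoplus_{\sum d_j=d}\ \bigotimes_j\G^{d_j}X_j, \]
and likewise for $\Sym^d$.

We also use bifunctors which are strict polynomial of degree $d$ in each variable. The projective ones are the summands of finite sums of the external products $Q_W\boxtimes Q_{W'}$. Tensor products of projective functors or bifunctors are projective. Therefore
\begin{equation}\label{eq:tensor}
\pd(C\otimes C')\leq\pd C+\pd C',\qquad \pd(C\boxtimes C')\leq\pd C+\pd C'.
\end{equation}

Let $\Delta_\lambda\in\P_d$ be the Weyl functor of a partition $\lambda$ of $d$. We need three known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
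\item {\rm(\cite[Section III.2]{HK}; see also \cite{Kr})} The bifunctor $\G^d(X\otimes Y)$ has a finite filtration by sub-bifunctors with factors $\Delta_\lambda(X)\otimes\Delta_\lambda(Y)$, where $\lambda$ runs over the partitions of $d$.
\item {\rm(\cite{Do2,Ri}; see also \cite{Kr})} For each $\lambda$ there is an exact sequence
\[ 0\to\Delta_\lambda\to T^0\to\cdots\to T^s\to0 \]
in which every $T^j$ is a summand of a finite sum of functors $\La^\mu$.
\item {\rm(\cite{To})} The category $\P_d$ has global dimension $2d-2\alpha(d)$.
\end{enumerate}
\end{theorem}

\subsection{Simplicial objects}\label{ss:simp}
A simplicial object is regarded as a complex through the alternating sum of its face maps. Let $K(P)$ be the simplicial object corresponding to a nonnegative complex $P$ under the Dold--Kan equivalence, and put $K_a=K(\k[a])$. Each term of $K_a$ is finite-dimensional. We use the following standard facts \cite{DP}.
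\begin{itemize}
\item Any functor, applied degreewise, preserves simplicial homotopy equivalences.
\item The degreewise tensor product of simplicial objects is naturally chain homotopy equivalent to the tensor product of their complexes (Eilenberg--Zilber). In particular, $K_a\otimes K_b$ is homotopy equivalent to $K_{a+b}$.
\item A simplicial vector space with nonzero homology in degree $a$ has $K_a$ as a retract.
\end{itemize}

For $F\in\P_d$ and $a\geq0$, define the simplicial object
\[ \Sigma^aF=F(-\otimes K_a) \]
of $\P_d$. The operation $\Sigma^a$ is exact in $F$, and we have $\Sigma^0F\simeq F$ and $\Sigma^a(F\otimes F')\simeq\Sigma^aF\otimes\Sigma^aF'$.

\section{Generalized Schur Algebras}\label{sec:schur}

Fix an algebra $A$ and integers $n\geq d\geq1$. Put
\[ B=\Mat_n(A),\qquad S=S^A(n,d)=\G^dB. \]
Let $U$ be the left $B$-module of columns of length $n$ over $A$, and let $V$ be the right $B$-module of rows. Then $B\cong U^{\oplus n}$ as a left module, and $B\cong V^{\oplus n}$ as a right module.

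\subsection{Evaluation on modules}
We extend each $F\in\P_d$ to all vector spaces by filtered colimits. Its structure maps give a natural and associative family of maps
\begin{equation}\label{eq:structure}
\G^dX\otimes F(Y)\to F(X\otimes Y).
\end{equation}
Consequently $F(M)$ is an $S$-module for every $B$-module $M$, on the same side. This construction is exact in $F$. In the same way, evaluation at $(U,V)$ is an exact functor from bifunctors to $S$-bimodules.

\begin{lemma}\label{lem:proj}
If $Q\in\P_d$ is projective and $P$ is a projective $B$-module, then $Q(P)$ is a projective $S$-module. It is finitely generated if $P$ is. Hence evaluation at $(U,V)$ takes projective bifunctors to finitely generated projective $S$-bimodules.
\end{lemma}

\begin{proof}
We treat left modules. Passing to retracts, we may assume that $Q=\G^d$ and that $P$ is a direct sum of copies of $U$. Then $Q(P)$ is a direct sum of modules $\G^\mu(U)$, and this sum is finite if $P$ is finitely generated. Each $\mu$ has at most $d\leq n$ nonzero parts, so $\G^\mu(U)$ is a summand of $\G^d(U^{\oplus n})=S$. The last assertion follows by considering $Q_W(U)\otimes Q_{W'}(V)$.
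\end{proof}

\begin{lemma}\label{lem:theta}
Let $F\in\P_d$, let $M$ be a left $B$-module, and let $P$ be a projective right $B$-module. Then \eqref{eq:structure} induces an isomorphism
\[ \theta_P:\G^dP\otimes_SF(M)\longrightarrow F(P\otimes_BM). \]
It commutes with the maps induced on both sides by elements of $\G^d\Hom_B(P,P')$.
\end{lemma}

\begin{proof}
The composite $\G^dP\otimes F(M)\to F(P\otimes M)\to F(P\otimes_BM)$ is $S$-balanced, because the two maps $P\otimes B\otimes M\to P\otimes_BM$ agree. This defines $\theta_P$. The asserted compatibility follows from the naturality and associativity of \eqref{eq:structure}. The map $\theta_B$ is bijective, since both sides are $F(M)$.

Now let $P=V^{(J)}$ be a direct sum of copies of $V$. Both sides decompose into multihomogeneous components with respect to these copies, indexed by the weights $\mu=(\mu_j)_{j\in J}$ of size $d$. The map $\theta_P$ respects this decomposition. Its $\mu$-component involves only the copies of $V$ in the support of $\mu$, and there are at most $n$ of these. It is therefore a component of $\theta_B$, and so is bijective. Every projective right module is a retract of some $V^{(J)}$.
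\end{proof}

\subsection{Filtered modules}
For divided powers of bimodules of finite rank, a finer form of the next lemma appears in \cite[Section 5]{Ax}.

\begin{lemma}\label{lem:filt}
Let $0=X_{-1}\subset X_0\subset\cdots\subset X_g=X$ be a chain of $B$-modules, or of $B$-bimodules, and put $\gr X=\bigoplus_iX_i/X_{i-1}$. Let $F$ be $\G^d$ or $\Sym^d$. Then $F(X)$ has a filtration by $S$-submodules, respectively sub-bimodules, of length at most $gd+1$, with associated graded object $F(\gr X)$. This is natural in the chain.
\end{lemma}

\begin{proof}
Filter $X^{\otimes d}$ by the subspaces
\[ \sum_{i_1+\cdots+i_d\leq m}X_{i_1}\otimes\cdots\otimes X_{i_d}\qquad(0\leq m\leq gd). \]
These are stable under $B^{\otimes d}$ and $\Si_d$, and the associated graded object is $(\gr X)^{\otimes d}$. A $\k$-linear splitting of the chain splits this filtration $\Si_d$-equivariantly. Hence passing to the associated graded object commutes with taking invariants and coinvariants.
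\end{proof}

\section{Derived Cauchy Filtrations}

This section concerns functors only. We bound the projective dimensions of shifted Weyl functors, and then apply the Cauchy filtration.

\subsection{Exterior powers}
A short exact sequence $0\to X'\to X\to X''\to0$ of vector spaces gives exact Koszul complexes
\begin{gather}
0\to\La^dX'\to\La^{d-1}X'\otimes X\to\cdots\to\Sym^dX\to\Sym^dX''\to0,\label{eq:kos1}\\
0\to\G^dX'\to\G^dX\to\G^{d-1}X\otimes X''\to\cdots\to X\otimes\La^{d-1}X''\to\La^dX''\to0.\label{eq:kos2}
\end{gather}
They yield the d\'ecalage formulas of Bousfield and Quillen; see \cite[I.4.3.2]{Il} and \cite{Tz}.

\begin{lemma}\label{lem:dec}
For $a\geq0$ we have
\[ \Sigma^{a+1}\Sym^d\simeq(\Sigma^a\La^d)[d],\qquad \Sigma^{a+1}\La^d\simeq(\Sigma^a\G^d)[d]. \]
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to K_a\to L\to K_{a+1}\to0$ with $L$ contractible and degreewise finite-dimensional. Tensor it with a variable space $Y$, and apply \eqref{eq:kos1} or \eqref{eq:kos2} degreewise. Each of the $d$ middle terms has a tensor factor $\Sym^j(Y\otimes L)$ or $\G^j(Y\otimes L)$ with $j\geq1$, and is therefore acyclic.
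\end{proof}

The case $a=0$ of the following lemma is due to Totaro \cite{To}. We include the argument.

\begin{lemma}\label{lem:ext}
For every composition $\mu$ of $d$ and every $a\geq0$, we have $\pd\Sigma^a\La^\mu\leq w_a(d)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tensor} and the superadditivity of $w_a$, it suffices to treat $\La^d$.

Suppose $a=0$. Taking $X'=0$ in \eqref{eq:kos2} resolves $\La^d$, with $\G^j\otimes\La^{d-j}$ in degree $j-1$ for $1\leq j\leq d$. By induction this term has projective dimension at most $d-j$, so $\pd\La^d\leq d-1$. Now write $d$ as a sum of $\alpha(d)$ powers $d_j$ of $p$, taking all $d_j=1$ if $p=0$. Comultiplication followed by multiplication,
\[ \La^d\to\bigotimes_j\La^{d_j}\to\La^d, \]
is the scalar $d!/\prod_jd_j!$. This is nonzero in $\k$ by Legendre's formula. Thus $\La^d$ is a summand of the middle term, and
\[ \pd\La^d\leq\sum_j(d_j-1)=d-\alpha(d). \]

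Suppose $a=c+1$ with $c\geq0$. The terms of $\Sigma^c\G^d$ are projective, and hence so are the terms of its normalized complex. Moreover $\Sigma^c\G^d$ embeds in the simplicial object $Y\mapsto Y^{\otimes d}\otimes K_c^{\otimes d}$. The normalized complex of $K_c^{\otimes d}$ vanishes above degree $cd$, because a product of $d$ simplices of dimension $c$ has dimension $cd$. Normalization is exact, so $\pd\Sigma^c\G^d\leq cd$. Lemma \ref{lem:dec} now gives $\pd\Sigma^a\La^d\leq ad$.
\end{proof}

\begin{corollary}\label{cor:weyl}
For every partition $\lambda$ of $d$ and every $a\geq0$, we have $\pd\Sigma^a\Delta_\lambda\leq w_a(d)$.
\end{corollary}

\begin{proof}
Apply the exact operation $\Sigma^a$ to the sequence in Theorem \ref{thm:known}(2), and use Lemma \ref{lem:ext}.
\end{proof}

\subsection{The upper bounds}

\begin{proposition}\label{prop:cauchy}
Let $E$ be a finite direct sum of simplicial spaces $K_i$ with $0\leq i\leq g$. Then the simplicial bifunctor $\G^d(X\otimes E\otimes Y)$ and the simplicial functor $\Sym^d(X\otimes E)$ both have projective dimension at most $h_g(d)$.
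\end{proposition}

\begin{proof}
By the exponential property, \eqref{eq:tensor} and \eqref{eq:super}, it is enough to prove the bound $h_i(d)$ when $E=K_i$, for all $i$ and $d$.

Put $a=\lceil i/2\rceil$ and $b=\lfloor i/2\rfloor$. Since $K_i$ is homotopy equivalent to $K_a\otimes K_b$, we have
\[ \G^d(X\otimes K_i\otimes Y)\simeq\G^d\bigl((X\otimes K_a)\otimes(Y\otimes K_b)\bigr). \]
Applying Theorem \ref{thm:known}(1) degreewise gives a finite filtration of the right side by simplicial bifunctors. Its factors are
\[ \Delta_\lambda(X\otimes K_a)\otimes\Delta_\lambda(Y\otimes K_b)\simeq\Sigma^a\Delta_\lambda\boxtimes\Sigma^b\Delta_\lambda. \]
By Corollary \ref{cor:weyl} and \eqref{eq:split}, each has projective dimension at most $w_a(d)+w_b(d)=h_i(d)$.

For $\Sigma^i\Sym^d$, the case $i=0$ follows from Theorem \ref{thm:known}(3). If $i\geq1$, then Lemmas \ref{lem:dec} and \ref{lem:ext} give the bound $d+w_{i-1}(d)=h_i(d)$.
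\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Let $n\geq d$, and put $I=\Sym^d(\k^n\otimes-)$. Then $\pd\Sigma^gI=h_g(d)$ for every integer $g\geq0$.
\end{proposition}

\begin{proof}
The upper bound is Proposition \ref{prop:cauchy} with $E=K_g^{\oplus n}$. For the lower bound, note that every $\Sym^\mu$ of degree $d$ is a summand of $I$. In particular, $I$ is an injective cogenerator of $\P_d$.

Let $g=0$, and let $m=h_0(d)$ be the global dimension of $\P_d$. Choose $F,G$ with $\Ext^m(F,G)\neq0$, and embed $F$ in a finite sum of copies of $I$. Since $\Ext^m(-,G)$ is right exact, we obtain $\Ext^m(I,G)\neq0$.

Let $g=1$, and put $\beta=\max_\mu\pd\La^\mu$, over compositions of $d$. By Theorem \ref{thm:known}(2), every Weyl functor of degree $d$ has projective dimension at most $\beta$. By Theorem \ref{thm:known}(1), the bifunctor $\G^d(X\otimes Y)$ then has projective dimension at most $2\beta$. Evaluating it as in Lemma \ref{lem:proj}, with $A=\k$, gives $\hdim S(n,d)\leq2\beta$. Theorem \ref{thm:known}(3) now forces $\beta\geq d-\alpha(d)$. Since $\Sigma^1\Sym^\mu\simeq\La^\mu[d]$ by Lemma \ref{lem:dec}, it follows that
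\[ \pd\Sigma^1I\geq d+\beta\geq h_1(d). \]

Finally, let $g\geq2$. The functor $\otimes^d=\Sym^{(1^d)}$ is a nonzero projective summand of $I$, and $\Sigma^g(\otimes^d)\simeq\otimes^d[gd]$. Hence $\pd\Sigma^gI\geq gd$.
\end{proof}

\section{Homological Dimensions}

We return to the notation of Section \ref{sec:schur}. In particular, $n\geq d\geq1$.

\subsection{Symmetric powers of modules}
For a left $A$-module $M$, the space $\Mat_n(M)=\Mat_n(\k)\otimes M$ is a left $B$-module. Define the left $S$-module
\[ T(M)=\Sym^d\Mat_n(M). \]

\begin{proposition}\label{prop:module}
For every nonzero left $A$-module $M$,
\[ h_{\fd M}(d)\leq\fd_ST(M)\leq\pd_ST(M)\leq h_{\pd M}(d). \]
\end{proposition}

\begin{proof}
Put $M'=\k^n\otimes M$. By Morita equivalence, the $B$-module $M'$ has the same flat and projective dimensions as $M$. We have $\Mat_n(M)\cong(M')^{\oplus n}$, so $T(M)=I(M')$, with $I$ as in Proposition \ref{prop:sharp}.

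For the upper bound, suppose $g=\pd M$ is finite. Choose a projective resolution $P$ of $\Mat_n(M)$ of length $g$, and put $X=K(P)$. The augmentation $X\to\Mat_n(M)$ is a homotopy equivalence of simplicial vector spaces. Therefore the induced map $\Sym^dX\to T(M)$ is a quasi-isomorphism of complexes of $S$-modules.

The subcomplexes $P_{\leq i}$ give a chain of simplicial submodules of $X$, with
\[ \gr X=\bigoplus_{i=0}^gP_i\otimes K_i. \]
By Lemma \ref{lem:filt}, it suffices to bound the projective dimension of $\Sym^d(\gr X)$. Each $P_i$ is a retract of a sum of copies of $U$. Hence $\gr X$ is a retract of $U\otimes E$, where $E$ is a direct sum of spaces $K_i$ with $i\leq g$. If this sum is finite, then
\[ \pd_S\Sym^d(U\otimes E)\leq h_g(d) \]
by Proposition \ref{prop:cauchy} and Lemma \ref{lem:proj}. In general, the exponential property writes $\Sym^d(U\otimes E)$ as a direct sum of retracts of such objects, so the same bound holds.

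For the lower bound, fix an integer $g$ with $0\leq g\leq\fd M$, and put $h=h_g(d)$. Choose a right $B$-module $N$ with $\Tor^B_g(N,M')\neq0$. Let $X$ now be the simplicial object of a projective resolution of $N$. Then
\[ E=X\otimes_BM' \]
has nonzero homology in degree $g$, so it has $K_g$ as a retract.

By Proposition \ref{prop:sharp}, there is $G\in\P_d$ with $\Ext^h(\Sigma^gI,G^\sharp)\neq0$. Choose a resolution
\[ \cdots\to Q_{W_1}\to Q_{W_0}\to G\to0. \]
The terms $\G^d(W_j\otimes X_i)$ of the double complex $Q_{W_\bullet}(X)$ are projective right $S$-modules, by Lemma \ref{lem:proj}. Each map $Q_{W_j}(X)\to Q_{W_j}(N)$ is a quasi-isomorphism, and $Q_{W_\bullet}(N)$ resolves $G(N)$. So the total complex is a projective resolution of $G(N)$.

By \eqref{eq:yoneda}, the differentials of $Q_{W_\bullet}$ are given by elements of $\G^d\Hom(W_j,W_{j-1})$. Lemma \ref{lem:theta} therefore gives an isomorphism of double complexes
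\[ Q_{W_\bullet}(X)\otimes_SI(M')\cong I(W_\bullet\otimes E). \]
The right side has $I(W_\bullet\otimes K_g)=(\Sigma^gI)(W_\bullet)$ as a retract. By \eqref{eq:yoneda} again, the linear dual of this retract is $\Hom(\Sigma^gI,Q_{W_\bullet}^\sharp)$. This computes $\Ext^*(\Sigma^gI,G^\sharp)$, because $Q_{W_\bullet}^\sharp$ is an injective resolution of $G^\sharp$. It follows that
\[ \Tor_h^S\bigl(G(N),T(M)\bigr)\neq0. \]
Thus $\fd_ST(M)\geq h_g(d)$ for every integer $g\leq\fd M$, as required.
\end{proof}

\subsection{Global dimension}
We now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be an algebra over a field, let $n\geq d\geq1$, and put $S=S^A(n,d)$. Then
\[ h_{\wdim A}(d)\leq\wdim S\leq\gldim S\leq\hdim S\leq h_{\hdim A}(d). \]
If $A$ is homologically smooth, then so is $S$.
\end{theorem}

\begin{proof}
The first inequality follows from Proposition \ref{prop:module}, by taking the supremum over $M$. The middle two hold for every algebra.

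For the last, suppose $g=\hdim A$ is finite. Tensor a projective bimodule resolution of $A$ of length $g$ with $\Mat_n(\k)$. This gives a resolution $P$ of the $B$-bimodule $B$, whose terms are retracts of sums of copies of
\[ \Mat_n(\k)\otimes A\otimes A\cong U\otimes V. \]
Put $X=K(P)$. The augmentation $X\to B$ is a homotopy equivalence of simplicial vector spaces, so
\[ \G^dX\longrightarrow\G^dB=S \]
is a quasi-isomorphism of complexes of $S$-bimodules.

Filter $X$ by the objects $K(P_{\leq i})$. By Lemma \ref{lem:filt}, the complex $\G^dX$ has a finite filtration with associated graded object $\G^d(\gr X)$. The simplicial bimodule $\gr X=\bigoplus_iP_i\otimes K_i$ is a retract of $U\otimes E\otimes V$, where $E$ is a direct sum of spaces $K_i$ with $i\leq g$.

If this sum is finite, Proposition \ref{prop:cauchy} and Lemma \ref{lem:proj} show that $\G^d(U\otimes E\otimes V)$ is quasi-isomorphic to a bounded complex of finitely generated projective $S$-bimodules which vanishes above degree $h_g(d)$. For arbitrary $E$, it is a direct sum of retracts of such objects. In either case its projective dimension is at most $h_g(d)$. The same then holds for $\G^d(\gr X)$, and hence for $\G^dX\simeq S$.

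If $A$ is homologically smooth, we may take $E$ to be a finite sum. Perfect complexes are closed under retracts and extensions, so $S$ is a perfect bimodule.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $n\geq d\geq1$. If $\wdim A=\hdim A=g$, then
\[ \gldim S^A(n,d)=\hdim S^A(n,d)=h_g(d). \]
In particular, let $A$ be finite-dimensional over a perfect field. Then $S^A(n,d)$ has finite global dimension if and only if $A$ does, and its global dimension is $h_g(d)$ with $g=\gldim A$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{thm:main}. For a finite-dimensional algebra, the weak and global dimensions agree. They equal the Hochschild dimension when the quotient by the radical is separable \cite{Ei}, which is automatic over a perfect field.
\end{proof}

\begin{example}
The hypothesis of Corollary \ref{cor:exact} also holds, over any field, for the following algebras.
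\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
$A$ & $\gldim S^A(n,d)$\\
\hline
a separable algebra & $2d-2\alpha(d)$\\
the path algebra of a finite quiver with an arrow & $2d-\alpha(d)$\\
functions on a smooth affine curve & $2d-\alpha(d)$\\
functions on a smooth affine variety of dimension $g\geq2$ & $gd$\\
the enveloping algebra of a Lie algebra of dimension $g\geq2$ & $gd$\\
\hline
\end{tabular}
\end{center}
For instance, if $p=2$ and $d=8$, then the values for $g=0,1,2,3$ are $14,15,16,24$. In characteristic zero they are $0,8,16,24$.
\end{example}

\begin{remark}
The condition $n\geq d$ cannot be dropped. For $A=\k[x,y]$, the algebra $S^A(1,2)$ is the ring of invariants of an involution of $\k^4$ which is not a pseudoreflection. It is therefore not regular, and has infinite global dimension. We do not determine the global dimension for $n<d$. When $\wdim A<\hdim A$, we obtain only the bounds of Theorem \ref{thm:main}.
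\end{remark}

\subsection{Self-injective dimension}
A finite-dimensional algebra is {\em Gorenstein} if it has finite injective dimension over itself on both sides.

\begin{corollary}\label{cor:gor}
Let $A$ be finite-dimensional over any field, and let $n\geq d\geq1$. If $A$ has injective dimension $g\leq\infty$ over itself on one side, then $S^A(n,d)$ has injective dimension $h_g(d)$ over itself on that side. In particular, $S^A(n,d)$ is Gorenstein if and only if $A$ is.
\end{corollary}

\begin{proof}
The injective dimension of $A$ as a right module equals the projective dimension of the left module $A^*$, which is also its flat dimension. The same applies to $S$. As left $S$-modules,
\[ S^*\cong\Sym^d(B^*)\cong\Sym^d\Mat_n(A^*)=T(A^*). \]
The claim for right modules now follows from Proposition \ref{prop:module}. For the other side, use $S^A(n,d)^\op\cong S^{A^\op}(n,d)$.
\end{proof}

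\subsection{Representation dimension of wreath products}
For a finite-dimensional algebra $R$, Auslander's {\em representation dimension} $\repdim R$ is the least global dimension of $\End_R(M)$, where $M$ runs over the finite-dimensional generator-cogenerators. If $R$ is not semisimple, then $\repdim R\geq2$, with equality exactly when $R$ has finite representation type \cite{Au}. We write $R\wr\Si_d=R^{\otimes d}\rtimes\Si_d$.

\begin{theorem}\label{thm:repdim}
Let $R$ be a non-semisimple finite-dimensional algebra over a perfect field. Then, for all $d\geq1$,
\[ \repdim(R\wr\Si_d)\leq d\cdot\repdim R. \]
\end{theorem}

\begin{proof}
We may assume that $g=\repdim R$ is finite. Choose a generator-cogenerator $M$ such that $A=\End_R(M)$ has global dimension $g\geq2$. Consider the $R\wr\Si_d$-module
\[ Z=(M^{\oplus d})^{\otimes d}. \]
As in the Schur--Weyl duality of \cite{EK},
\[ \End_{R\wr\Si_d}(Z)=\End_{R^{\otimes d}}(Z)^{\Si_d}
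=\bigl(\Mat_d(A)^{\otimes d}\bigr)^{\Si_d}=S^A(d,d). \]
This algebra has global dimension $gd$, by Corollary \ref{cor:exact}.

It remains to check that $Z$ is a generator-cogenerator. Over $R^{\otimes d}$, it is a direct sum of copies of $M^{\otimes d}$, indexed by the maps from $\{1,\dots,d\}$ to itself. The bijections form a free $\Si_d$-orbit. Hence the module induced from $M^{\otimes d}$ is a summand of $Z$. The module $M^{\otimes d}$ is a generator-cogenerator for $R^{\otimes d}$, and induction to $R\wr\Si_d$ agrees with coinduction. So the induced module is a generator-cogenerator, and therefore so is $Z$.
\end{proof}

For a finite group $G$, let $\dim\stmod\k G$ be the dimension of its stable module category in the sense of Rouquier \cite{Ro}.

\begin{corollary}\label{cor:groups}
Let $\k$ be perfect of characteristic $p>0$. Suppose that a finite group $G$ has a subgroup $H\cong C\wr\Si_w$ of index prime to $p$, where $w\geq1$ and $C$ has a nontrivial cyclic Sylow $p$-subgroup. Then
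\[ \repdim\k H\leq2w,\qquad \dim\stmod\k G\leq2w-2. \]
The second bound applies in particular to
\begin{enumerate}
\item $G=\Si_m$, with $m\geq p$ and $w=\lfloor m/p\rfloor$;
\item $G=\mathrm{GL}_m(q)$, with $p$ odd and prime to $q$, and $w=\lfloor m/e\rfloor\geq1$, where $e$ is the order of $q$ modulo $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $\k C$ is non-semisimple and of finite representation type, so its representation dimension is $2$. Theorem \ref{thm:repdim} gives $\repdim\k H\leq2w$. For a non-semisimple self-injective algebra, the dimension of the stable category is at most the representation dimension minus $2$ \cite{Ro}. Thus $\dim\stmod\k H\leq2w-2$. Induction from $H$ to $G$ is a triangle functor on stable categories, and every $\k G$-module is a summand of an induced module. Hence $\dim\stmod\k G\leq\dim\stmod\k H$.

In case (1), take $C=\Si_p$. The index is prime to $p$ because $v_p(m!)=w+v_p(w!)$, where $v_p$ is the $p$-adic valuation. In case (2), take $C=\mathrm{GL}_e(q)$. A Sylow $p$-subgroup of $C$ lies in the cyclic group $\mathbb F_{q^e}^\times$, and
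\[ v_p\bigl(|\mathrm{GL}_m(q)|\bigr)=w\,v_p(q^e-1)+v_p(w!)=v_p\bigl(|C\wr\Si_w|\bigr). \qedhere \]
\end{proof}

These groups contain an elementary abelian $p$-subgroup of rank $w$. By \cite{Be}, it follows that $\repdim\k H\geq w+1$ and $\dim\stmod\k G\geq w-1$. Corollary \ref{cor:groups} therefore determines both invariants up to a factor of two, whether or not the Sylow $p$-subgroups are abelian.

\end{document}
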